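\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Fast diffusion and principal curvatures:\\ a short proof of Sakaguchi's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $1<p<2$, or $\partial_t u=\Delta u^m$ with $0<m<1$, and suppose that $u$ vanishes initially in a domain $\Omega$. Sakaguchi expressed the short time behavior of the integral of $u^\alpha$ over a ball touching $\partial\Omega$ through the principal curvatures at the point of contact. We give a short proof of his formulas in their full generality. It compares $u$ directly with radial barriers on balls and annuli and ends with one change of variables. It needs no auxiliary boundary value problems, no theory of boundary blow-up solutions, and no sharp decay rates.
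\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb R^N$ $(N\ge2)$ is a domain whose boundary may be unbounded, $\Omega^c$ is its complement, and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We study the fast diffusion equations
\begin{align}
\partial_tu&=\Delta_pu\qquad(1<p<2),\label{pL}\\
\partial_tu&=\Delta u^m\qquad(0<m<1).\label{PM}
\end{align}
Let $f\in C^0(\partial\Omega)$ lie between two positive constants, and let $g\in C^0(\mathbb R^N)$ be bounded and nonnegative. In the \emph{initial-boundary value problem} the equation holds in $\Omega\times(0,\infty)$, and
\begin{equation}\label{IB}
u=f\ \text{ on }\partial\Omega\times(0,\infty),\qquad u=0\ \text{ on }\Omega\times\{0\}.
\end{equation}
In the \emph{Cauchy problem} it holds in $\mathbb R^N\times(0,\infty)$, and
\begin{equation}\label{C}
u=g\ \text{ on }\Omega^c\times\{0\},\qquad u=0\ \text{ on }\Omega\times\{0\}.
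\end{equation}

Fix an open ball $B=B_R(x_0)\subset\Omega$ whose closure meets $\partial\Omega$ at a single point $y_0$. Assume that $\partial\Omega$ is of class $C^2$ near $y_0$, that is, $\Omega$ is there the region on one side of a $C^2$ graph. Let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures at $y_0$ for the inward normal, so that $\kappa_j\le1/R$. Put $\beta=f(y_0)$ for \eqref{IB} and $\beta=g(y_0)$ for \eqref{C}, and assume $\beta>0$. Under these hypotheses Sakaguchi \cite{S14} proved the following two theorems.

\begin{theorem}\label{th1}
If $u$ is the bounded solution of \eqref{pL} with \eqref{IB} or \eqref{C}, and $\alpha>\frac{(N+1)(2-p)}{2p}$, then
\begin{equation}\label{F1}
\lim_{t\to0^+}t^{-\frac{N+1}{2p}}\int_Bu(x,t)^\alpha\,dx=c\,\Biggl\{\prod_{j=1}^{N-1}\Bigl(\frac1R-\kappa_j\Bigr)\Biggr\}^{-\frac12}.
\end{equation}
For each of the two problems, $c\in(0,\infty)$ is determined by $p,\alpha,N$ and $\beta$. If the product vanishes, the limit is $\infty$.
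\end{theorem}

\begin{theorem}\label{th2}
If $u$ is the bounded nonnegative solution of \eqref{PM} with \eqref{IB} or \eqref{C}, and $\alpha>\frac{(N+1)(1-m)}4$, then
\begin{equation}\label{F2}
\lim_{t\to0^+}t^{-\frac{N+1}4}\int_Bu(x,t)^\alpha\,dx=c\,\Biggl\{\prod_{j=1}^{N-1}\Bigl(\frac1R-\kappa_j\Bigr)\Biggr\}^{-\frac12}.
\end{equation}
For each of the two problems, $c\in(0,\infty)$ is determined by $m,\alpha,N$ and $\beta$. If the product vanishes, the limit is $\infty$.
\end{theorem}

Formulas of this kind were first obtained by Magnanini and Sakaguchi, for slow diffusion in \cite{MS07} and for uniformly parabolic equations $\partial_tu=\Delta\phi(u)$ in \cite{MS12}. Later versions concern two-phase conductors \cite{S16}, the game-theoretic $p$-Laplacian \cite{BeM}, and the heat equation with nonconstant boundary values \cite{BMM}. For fast diffusion, the only proof we know is the original one.

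That proof first constructs auxiliary domains and solutions in order to reduce the problem to constant data and a compact $C^2$ boundary. It then places $u$ between two barriers in a strip along $\partial\Omega$. On the inner edge of the strip, $u$ and the barriers vanish like the same power of $t$, so their leading coefficients must be compared. This requires the exact decay of the one-dimensional similarity solutions. It also requires the existence, uniqueness, boundary asymptotics and domain dependence of the elliptic boundary blow-up solutions of \cite{BM,Ma}. Finally, the integral is evaluated by the co-area formula and a geometric lemma from \cite{MS07}.

Our proof avoids these steps by asking less of the barriers. For dominated convergence, two separate facts suffice: a decay estimate with the right exponent but an arbitrary constant, and the profile of $u$ near $y_0$ up to a small \emph{additive} error. The first comes from an explicit supersolution in a ball. For the second we add a constant $\pm\varepsilon$ to the similarity solution (to its $m$-th power for \eqref{PM}), and then no leading coefficients remain to be compared. Equation \eqref{PM} is not invariant under this addition, but a suitable dilation of the similarity variable gives the resulting error the correct sign on the whole line. Both arguments are local, so no reduction is needed.

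Several ingredients have precedents. Barriers made from a similarity solution and a distance function are the basis of \cite{MS07,MS12,S14}. For linear equations, a shift of the similarity variable and an additive correction are used in \cite[Proposition 2.2]{S16}. The correction $\pm\Lambda\sqrt t$ appears in \cite[Lemma 3.1]{S26} for uniformly parabolic equations with small $\phi''$ and $\phi'''$, and our barrier for \eqref{pL} is of the same kind. Separable barriers and comparison on tangent balls are classical, and Lemma \ref{local} is a pointwise relative of the local $L^1$ estimate of Herrero and Pierre \cite{HP}.

Section \ref{pre} recalls the comparison principle and the similarity solutions. The decay estimate is proved in Section \ref{init}, and the profile near $y_0$ is found in Section \ref{bar}. Section \ref{pf} combines the two.

\section{Preliminaries: comparison principle and similarity solutions}\label{pre}

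We write both equations as
\begin{equation}\label{E}
\partial_tu=\Delta_p(u^m),
\end{equation}
where either $m=1$, $1<p<2$, or $p=2$, $0<m<1$. Set
\[
q=m(p-1)\in(0,1),\qquad\gamma=\frac p{1-q}.
\]
In both theorems the power of $t$ is then $-\frac{N+1}{2p}$, and the hypothesis on $\alpha$ reads
\begin{equation}\label{alpha}
\alpha\gamma>\frac{N+1}2.
\end{equation}
We also write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $a^+=\max\{a,0\}$.

Let $D=\Omega$ for \eqref{IB} and $D=\mathbb R^N$ for \eqref{C}. As in \cite{S14}, $u$ is a bounded weak solution which is continuous on $\overline D\times(0,\infty)$ and takes its initial value $u_0$ in $L^1_{loc}(D)$; see \cite{DiB,DGV} for the general theory. It is nonnegative (for $m=1$, see the end of Section \ref{init}). We use the standard comparison principle, and only in bounded cylinders.

\medskip\noindent
\textbf{Comparison principle.} \emph{Let $G$ be a bounded open set. Let $u_1$ and $u_2$ be a bounded weak subsolution and supersolution of \eqref{E} in $G\times(0,\tau)$, continuous on $\overline G\times(0,\tau]$, and nonnegative if $m<1$. If $u_1\le u_2$ on $\partial G\times(0,\tau]$ and $(u_1-u_2)^+\to0$ in $L^1(G)$ as $t\to0^+$, then $u_1\le u_2$ in $G\times(0,\tau]$.}
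\medskip

The usual proofs need no regularity of $\partial G$. For $m=1$ one tests with $(u_1-u_2-\sigma)^+$, $\sigma>0$, using Steklov averages as in \cite{DiB}. For $p=2$, Kato's inequality shows, as in \cite{HP}, that $\int_0^\tau(u_1^m-u_2^m)^+dt$ is subharmonic in $G$, and this function vanishes on $\partial G$.

Next we need a bounded positive $C^2$ function $\varphi$ on $\mathbb R$ such that, with $\Phi=\varphi^m$,
\begin{equation}\label{ode}
\bigl(|\Phi'|^{p-2}\Phi'\bigr)'+\frac\xi p\,\varphi'=0\ \text{ and }\ \varphi'<0\ \text{ in }\mathbb R,\qquad\varphi(\infty)=0.
\end{equation}
For $m=1$, differentiation shows that we may take, as in \cite{S14},
\[
\varphi(\xi)=\Bigl(\frac{2p(p-1)}{2-p}\Bigr)^{\frac1{2-p}}\int_\xi^\infty(1+s^2)^{-\frac1{2-p}}\,ds.
\]
Here $\varphi'$ is bounded. For $p=2$ the equation is
\begin{equation}\label{ode2}
\Phi''=-\frac\xi{2m}\,\Phi^n\Phi',\qquad\text{where } n=\frac1m-1>0.
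\end{equation}
By Atkinson and Peletier \cite{AP}, it has a solution on $[0,\infty)$ with $\Phi(0)=1$, $\Phi'<0$ and $\Phi(\infty)=0$. Continue this solution to $\xi<0$. By \eqref{ode2}, $\Phi'$ keeps its sign there, so $\Phi\ge1$ and hence $|\Phi'(\xi)|\le|\Phi'(0)|e^{-\xi^2/(4m)}$. Thus $\Phi$ exists on $\mathbb R$ and is bounded.

Since $\gamma q+p=\gamma$, conditions \eqref{ode} are preserved when $\varphi(\xi)$ is replaced by $\mu^\gamma\varphi(\mu\xi)$ with $\mu>0$. We use this to normalize $\varphi$ by
\begin{equation}\label{norm}
\varphi(0)=\beta\ \text{ for \eqref{IB}},\qquad\varphi(-\infty)=\beta\ \text{ for \eqref{C}}.
\end{equation}

\section{Initial behavior and separable barriers}\label{init}

\begin{lemma}\label{local}
There is a constant $K=K(N,p,m)>0$ with the following property. Let $x_1\in D$, $\rho>0$ and $0\le a\le A$. Suppose that the initial values of $u$ on $D\cap B_\rho(x_1)$ and its boundary values on $\partial D\cap B_\rho(x_1)$ lie in $[a,A]$. Then
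\[
a^{1-q}-Kt\rho^{-p}\le u(x_1,t)^{1-q}\le A^{1-q}+Kt\rho^{-p}\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Passing to $u(x_1+\rho x,\rho^pt)$, we may take $x_1=0$ and $\rho=1$. We may also assume $A>0$. In the unit ball put $\zeta=1-|x|^{p'}$, where $p'=\frac p{p-1}$. Since $|\nabla\zeta|^{p-2}\nabla\zeta=-(p')^{p-1}x$, we have for every $k\ne0$
\[
\Delta_p(\zeta^k)=|k|^{p-2}k\,(p')^{p-1}\,\zeta^{k(p-1)-p}\,\bigl[(k-1)p|x|^{p'}-N\zeta\bigr].
\]
For $k=-m\gamma$ the exponent $k(p-1)-p$ equals $-\gamma$. For $k=2$ the right-hand side is continuous in the open ball and positive near its boundary. Hence, for some $C>0$,
\[
\Delta_p(\zeta^{-m\gamma})\le C\zeta^{-\gamma},\qquad\Delta_p(\zeta^2)\ge-C\zeta^{2/m}.
\]
With $K=(1-q)C$, it follows that
\[
\overline u=(A^{1-q}+Kt)^{\frac1{1-q}}\zeta^{-\gamma}\qquad\text{and}\qquad\underline u=(a^{1-q}-Kt)^{\frac1{1-q}}\zeta^{2/m}
\]
are a supersolution and, as long as $Kt<a^{1-q}$, a subsolution of \eqref{E}. We have $\overline u\ge A$, and $\overline u\ge\sup u$ on $\partial B_\sigma(0)$ when $\sigma<1$ is close to $1$. Also $\underline u\le a$, and $\underline u=0$ on $\partial B_1(0)$. Compare $u$ with $\overline u$ in $D\cap B_\sigma(0)$ and with $\underline u$ in $D\cap B_1(0)$, and evaluate at $x=0$. For $Kt\ge a^{1-q}$ the lower bound is trivial.
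\end{proof}

Taking $\rho=d(x)$ and $A=0$, we obtain the decay estimate
\begin{equation}\label{decay}
u(x,t)\le K^{\frac1{1-q}}\bigl(t^{-1/p}d(x)\bigr)^{-\gamma}\qquad\text{in }\Omega\times(0,\infty).
\end{equation}

When $m=1$, the comparison with $\overline u$ does not use the sign of $u$. Applying it to $-u$ and letting $\rho\to\infty$ and $A\to0$ confirms that $u\ge0$.

\section{Super- and subsolutions near the point of contact}\label{bar}

For small $\varepsilon\ne0$ of either sign, $\xi\in\mathbb R$ and $0<t\le1$, define
\[
\Psi_\varepsilon(\xi,t)=
\begin{cases}
\Phi(\xi)+\varepsilon(1+\sqrt t\,)&\text{if }m=1,\\[2pt]
\Phi(\lambda\xi-\varepsilon)+\varepsilon&\text{if }p=2,
\end{cases}
\qquad\text{where }\ \lambda=\Bigl(1+\frac\varepsilon{\Phi(-\varepsilon)}\Bigr)^{n/2}.
\]
Since $\Phi$ is continuous and has finite limits at $\pm\infty$,
\begin{equation}\label{conv}
\Psi_\varepsilon(\xi,t)\to\Phi(\xi)\quad\text{uniformly as }\varepsilon\to0.
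\end{equation}
Moreover, $\Phi$ decreases from $\Phi(-\infty)\ge\beta^m$ to $0$. So for each small $\varepsilon>0$ there is $L>0$ such that
\begin{align}
&\Psi_\varepsilon\ge\varepsilon\ \text{ for all }\xi,&&\Psi_{-\varepsilon}\le\Phi(-\infty)-\varepsilon\ \text{ for all }\xi,\label{P1}\\
&\Psi_\varepsilon\ge\beta^m+\tfrac\varepsilon2\ \text{ for }\xi\le-L,&&\Psi_{-\varepsilon}\le0\ \text{ for }\xi\ge L,\label{P2}\\
&\Psi_\varepsilon\ge\Phi(0)+\varepsilon\ \text{ for }\xi\le0,&&\Psi_{-\varepsilon}\le\Phi(0)-\varepsilon\ \text{ for }\xi\ge0.\label{P3}
\end{align}

\begin{lemma}\label{barrier}
For each small $\varepsilon\ne0$ and each $M>0$ there is $\tau\in(0,1]$ with the following property. Let $s$ be a smooth function on an open set $G$ with $|\nabla s|=1$ and $|\Delta s|\le M$, and define $w\ge0$ by
\[
w(x,t)^m=\Psi_\varepsilon\bigl(t^{-1/p}s(x),t\bigr)^+.
\]
Then, in $G\times(0,\tau)$, $w$ is a supersolution of \eqref{E} if $\varepsilon>0$, and a subsolution if $\varepsilon<0$.
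\end{lemma}

\begin{proof}
It suffices to show that $\partial_tw-\Delta_p(w^m)$ has the sign of $\varepsilon$ where $w>0$. Indeed, truncation occurs only for $\varepsilon<0$, along a smooth hypersurface. Integration by parts over $\{w>0\}$ then produces the boundary flux $-|\nabla w^m|^{p-1}\le0$, which has the sign required of a weak subsolution. Write $\xi=t^{-1/p}s(x)$.

\emph{The case $m=1$.} By \eqref{ode},
\[
\partial_tw-\Delta_pw=\frac\varepsilon2\,t^{-\frac12}+t^{\frac1p-1}|\varphi'(\xi)|^{p-1}\Delta s.
\]
Since $\varphi'$ is bounded and $p<2$, the first term dominates for small $t$.

\emph{The case $p=2$.} Write $\eta=\lambda\xi-\varepsilon$. By \eqref{ode2},
\[
\partial_tw-\Delta w^m=\frac{|\Phi'(\eta)|}{2mt}\Bigl\{I(\xi)+\varepsilon\lambda^2\Phi(\eta)^n+2m\lambda\sqrt t\,\Delta s\Bigr\},
\]
where
\begin{align*}
I(\xi)&=\lambda\xi\bigl[(\Phi(\eta)+\varepsilon)^n-\lambda^2\Phi(\eta)^n\bigr]\\
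&=\lambda\xi\,\Phi(\eta)^n\Bigl[\Bigl(1+\frac\varepsilon{\Phi(\eta)}\Bigr)^n-\Bigl(1+\frac\varepsilon{\Phi(-\varepsilon)}\Bigr)^n\Bigr].
\end{align*}
As $\Phi$ is decreasing, the last bracket has the sign of $\varepsilon\xi$; this is the reason for the choice of $\lambda$. So $\varepsilon I\ge0$, and $I+\varepsilon\lambda^2\Phi(\eta)^n$ has the sign of $\varepsilon$.

This sum is bounded away from zero where $w>0$. Indeed, its second term is bounded away from zero on every half-line $\xi\le\xi_0$. If $\varepsilon<0$, then $w>0$ only on such a half-line, and if $\varepsilon>0$, then $I(\xi)\to\infty$ as $\xi\to\infty$. Hence the sum dominates $2m\lambda\sqrt t\,\Delta s$ for small $t$.
\end{proof}

\begin{proposition}\label{layer}
As $(x,t)\to(y_0,0)$ in $\Omega\times(0,\infty)$,
\[
u(x,t)-\varphi\bigl(t^{-1/p}d(x)\bigr)\to0.
\]
\end{proposition}

\begin{proof}
Fix a small $\varepsilon\in(0,\beta^m)$, and let $\nu$ be the inward unit normal to $\partial\Omega$. Choose $r>0$ so small that $f^m$ (or $g^m$) differs from $\beta^m$ by at most $\varepsilon/4$ in $B_{5r}(y_0)$, and that for every $y\in\partial\Omega\cap B_r(y_0)$ the points $y_\pm=y\pm r\nu(y)$ satisfy
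\[
B_r(y_+)\subset\Omega,\qquad B_r(y_-)\subset\mathbb R^N\setminus\overline\Omega.
\]
This is possible because $\partial\Omega$ is $C^2$ near $y_0$. Lemma \ref{local} with $\rho=r/2$ gives $\tau>0$ such that, for $x\in D\cap B_{4r}(y_0)$ and $0<t\le\tau$,
\begin{align}
u(x,t)^m&\le\beta^m+\tfrac\varepsilon2,\label{a}\\
u(x,t)^m&\le\varepsilon&&\text{if }B_{r/2}(x)\subset\Omega,\label{b}\\
u(x,t)^m&\ge\beta^m-\varepsilon&&\text{if }B_{r/2}(x)\subset\Omega^c.\label{c}
\end{align}

For $y\in\partial\Omega\cap B_r(y_0)$ put
\[
s_\pm(x)=\pm\bigl(r-|x-y_\pm|\bigr),\qquad G_\pm=\{x\in D:\ r/2<|x-y_\pm|<2r\}.
\]
Then $\overline{G_\pm}\subset B_{4r}(y_0)$, $s_+\le0$ on $\Omega^c$, and $s_-\ge0$ on $\overline\Omega$. Let $w_\pm$ be the function of Lemma \ref{barrier} built from $\pm\varepsilon$ and $s_\pm$ on $G_\pm$, with $M=2(N-1)/r$. Decrease $\tau$, independently of $y$, so that this lemma applies and $r\tau^{-1/p}\ge L$. We check that $u\le w_+$ and $w_-\le u$ on the respective parabolic boundaries.

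\begin{itemize}
\item \emph{On $D\cap\{|x-y_\pm|=r/2\}$.} By \eqref{b} and \eqref{P1}, $u^m\le\varepsilon\le w_+^m$. The sphere around $y_-$ meets $D$ only in the Cauchy problem. There $\Phi(-\infty)=\beta^m$, so $w_-^m\le\beta^m-\varepsilon\le u^m$ by \eqref{P1} and \eqref{c}.

\item \emph{On $D\cap\{|x-y_\pm|=2r\}$.} Here $s_\pm=\mp r$, so \eqref{a} and \eqref{P2} give $u\le w_+$ and $w_-=0\le u$.

\item \emph{On $\partial D$.} This part occurs only in the initial-boundary value problem, where $\Phi(0)=\beta^m$. Since $s_+\le0\le s_-$ on $\partial\Omega$, \eqref{P3} gives $f\le w_+$ and $w_-\le f$.

\item \emph{At $t=0$.} The functions $w_\pm$ converge boundedly as $t\to0^+$. Where $s_+>0$ we have $u_0=0$, and where $s_+<0$ we have $u_0\le w_+(\cdot,0)$ by \eqref{P2}. Where $s_->0$ we have $w_-(\cdot,0)=0$ by \eqref{P2}. Points with $s_-<0$ occur only in the Cauchy problem, and at such points $w_-\le g=u_0$ by \eqref{P1}.
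\end{itemize}
By the comparison principle, $u\le w_+$ in $G_+\times(0,\tau]$ and $w_-\le u$ in $G_-\times(0,\tau]$.

Now let $x\in\Omega\cap B_{r/2}(y_0)$, and take for $y$ a point of $\partial\Omega$ nearest to $x$. Then $y\in B_r(y_0)$ and $x=y+d(x)\nu(y)$ with $d(x)<r/2$. Hence $x\in G_+\cap G_-$ and $s_\pm(x)=d(x)$, so
\[
\Psi_{-\varepsilon}\bigl(t^{-1/p}d(x),t\bigr)\le u(x,t)^m\le\Psi_\varepsilon\bigl(t^{-1/p}d(x),t\bigr)\qquad\text{for }0<t\le\tau.
\]
Since $\varepsilon$ is arbitrarily small, \eqref{conv} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{pf}

Let $\omega_{N-1}$ be the volume of the unit ball of $\mathbb R^{N-1}$. We prove both theorems with
\[
c=2^{\frac{N-1}2}\omega_{N-1}\int_0^\infty\varphi(\xi)^\alpha\,\xi^{\frac{N-1}2}\,d\xi.
\]
Proposition \ref{layer} and \eqref{decay}, applied at $x=y_0+t^{1/p}\xi\nu(y_0)$, give $\varphi(\xi)\le K^{\frac1{1-q}}\xi^{-\gamma}$ for $\xi>0$. So $0<c<\infty$ by \eqref{alpha}.

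Choose coordinates $x=(x',x_N)$ in which $y_0=0$, $B=\{|x|^2<2Rx_N\}$, and $\Omega$ is given near $0$ by $x_N>h(x')$, where
\[
h(x')=\frac12\sum_{j=1}^{N-1}\kappa_jx_j^2+o(|x'|^2).
\]
Since $h$ is $C^1$ and $\nabla h(0)=0$,
\begin{equation}\label{dist}
\frac{d(x)}{x_N-h(x')}\to1\qquad\text{as }x\to0\text{ in }\Omega.
\end{equation}
Put $\ell=t^{1/p}$ and substitute $x=(\sqrt\ell\,z',\ell z_N)$. This gives
\begin{equation}\label{scaled}
t^{-\frac{N+1}{2p}}\int_Bu(x,t)^\alpha\,dx=\int_{\{|z'|^2+\ell z_N^2<2Rz_N\}}u\bigl(\sqrt\ell\,z',\ell z_N,t\bigr)^\alpha\,dz.
\end{equation}
As $t\downarrow0$, the region of integration increases to the paraboloid $P=\{|z'|^2<2Rz_N\}$. For each $z\in P$, \eqref{dist} shows that
\[
\frac{d(x)}\ell\to\xi(z):=z_N-\frac12\sum_{j=1}^{N-1}\kappa_jz_j^2,
\]
so the integrand tends to $\varphi(\xi(z))^\alpha$ by Proposition \ref{layer}. The map $z\mapsto(z',\xi(z))$ preserves volume and takes $P$ onto $\{\sum_j(\frac1R-\kappa_j)z_j^2<2\xi\}$. Integrating first in $z'$, we find
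\begin{equation}\label{limit}
\int_P\varphi(\xi(z))^\alpha\,dz=c\,\Biggl\{\prod_{j=1}^{N-1}\Bigl(\frac1R-\kappa_j\Bigr)\Biggr\}^{-\frac12}.
\end{equation}
If some $\kappa_j$ equals $1/R$, the sections with $\xi>0$ have infinite measure. Then \eqref{limit} is infinite, and \eqref{scaled} tends to $\infty$ by Fatou's lemma.

Otherwise, choose $\kappa\in(0,1/R)$ larger than every $\kappa_j$. For $x\in B$ near $0$ we have $h(x')\le\frac\kappa2|x'|^2\le\kappa Rx_N$, and so $x_N-h(x')\ge(1-\kappa R)x_N$. On the rest of $B$, $d$ is bounded below by a positive constant, because $\overline B\cap\partial\Omega=\{0\}$. With \eqref{dist}, this gives $d(x)\ge\theta x_N$ throughout $B$ for some $\theta>0$. By \eqref{decay} and the boundedness of $u$, the integrand on the right of \eqref{scaled} is therefore at most
\[
C(1+z_N)^{-\alpha\gamma},
\]
with $C$ independent of $t$. The section of $P$ at height $z_N$ has measure $\omega_{N-1}(2Rz_N)^{\frac{N-1}2}$, so this bound is integrable over $P$ by \eqref{alpha}. By dominated convergence, \eqref{scaled} tends to \eqref{limit}. This proves \eqref{F1} and \eqref{F2}. \qed

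\end{document}
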